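# Spectral gap, mixing time and scaling limit of the random walk on random hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simple random walk on the giant component of Krioukov et al.'s random hyperbolic graph with $\frac12<\alpha<1$. Kiwi and Mitsche located its spectral gap up to polylogarithmic factors, which left the true order of the gap and of the mixing time open. We show that the relaxation and mixing times are asymptotic to constant multiples of $n^{2\alpha-1}/\log n$, and we identify the constants. On this time scale, from every starting vertex, the angle of the walk converges to an explicit pure-jump Lévy process on the circle.

We also obtain a uniform local limit theorem and first-order asymptotics for the conductance and the minimum bisection. Finally, we show that two eigenvectors recover the angular coordinates of all vertices of the giant component.

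## 1. Introduction

Many real networks are sparse, have power-law degrees and contain many triangles. The *random hyperbolic graph* of Krioukov et al. [20] obtains these features from a single rule: place points at random in a hyperbolic disk and join those that are close. Its giant component has logarithmic diameter [21].

Short distances do not make the random walk fast. Only a vanishing fraction of the edges span a macroscopic angle, and the walk needs polynomial time to reach equilibrium. The exponent was found by Kiwi and Mitsche [18]. In this paper we determine the time to first order and describe how the walk moves until then.

### 1.1 The model and the walk

Fix $\alpha\in(\frac12,1)$ and $\nu>0$, and put $R:=2\log(n/\nu)$. The vertices $v=(r_v,\theta_v)$ of $G$ form a Poisson process on $[0,R]\times\mathbb T$, where $\mathbb T:=\mathbb R/2\pi\mathbb Z$, with intensity
$$n\,\frac{\alpha\sinh(\alpha r)}{2\pi(\cosh(\alpha R)-1)}\,dr\,d\theta .$$
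Distinct vertices are adjacent, written $u\sim v$, if their hyperbolic distance is at most $R$, that is, if
$$\cosh(r_u-r_v)+2\sinh r_u\sinh r_v\,\sin^2\tfrac{\theta_u-\theta_v}{2}\le\cosh R. \tag{1}$$

Let $H$ be the largest component of $G$, and let $\operatorname{vol}(S):=\sum_{v\in S}\deg v$. The walk $(X_t)_{t\ge0}$ on $H$ jumps at rate one to a uniformly chosen neighbor. Its jump matrix is $P$ and its stationary law is $\mu(v):=\deg v/\operatorname{vol}(H)$. The eigenvalues of $I-P$ are $0=\lambda_0<\lambda_1\le\cdots$, and $\lambda_1$ is the *spectral gap*. The *mixing time* and the *conductance* are
$$t_{\rm mix}(\varepsilon):=\inf\Big\{t:\max_{v}\|\mathbf P_v(X_t\in\cdot)-\mu\|_{\rm TV}\le\varepsilon\Big\},\qquad \Phi(H):=\min_{0<\mu(S)\le1/2}\frac{|\partial S|}{\operatorname{vol}(S)},$$
where $\partial S$ is the set of edges leaving $S$. The *minimum bisection* $\operatorname{bis}(H)$ is the minimum of $|\partial S|$ over sets of $\lfloor|H|/2\rfloor$ vertices of $H$.

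We next describe the limit. Let $\sigma$ be the uniform probability measure on $\mathbb T$, and let $\rho(\theta):=|\sin(\theta/2)|$. Let $Z$ be the symmetric pure-jump Lévy process on $\mathbb T$, started at $0$, with jump measure $\rho^{-2\alpha}d\sigma$. Thus, for $j\in\mathbb Z$,
$$\mathbb E e^{ijZ_t}=e^{-t\kappa_j},\qquad \kappa_j:=\int(1-\cos j\theta)\,\rho(\theta)^{-2\alpha}\,\sigma(d\theta).$$
Its density with respect to $\sigma$ is $q_t(\theta):=\sum_j e^{-t\kappa_j}e^{ij\theta}$. On small scales $Z$ looks like a stable process of index $2\alpha-1$.

### 1.2 Main results

Set
$$a_n:=2(1-\alpha)\nu^{2\alpha}n^{2-2\alpha}\log n,\qquad T:=\frac{\operatorname{vol}(H)}{a_n},\qquad b_\alpha:=\frac1{2\pi^2}\int_0^\pi\frac{\theta\,d\theta}{\sin^{2\alpha}(\theta/2)}.$$
We show that $\operatorname{vol}(H)/n$ converges in probability to a constant $\zeta=\zeta(\alpha,\nu)\in(0,\infty)$, given in (18). Hence
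$$T\sim\frac{\zeta}{2(1-\alpha)\nu^{2\alpha}}\cdot\frac{n^{2\alpha-1}}{\log n}.$$
All limits in the following theorems hold in probability with respect to the graph.

**Theorem 1 (spectrum and cuts).** *Let $\alpha\in(\frac12,1)$ and $\nu>0$.*

*(i) For every fixed $i\ge1$, $T\lambda_i\to\kappa_{\lceil i/2\rceil}$. In particular,*
$$\lambda_1\sim\frac{4\nu^{2\alpha}\,\Gamma(\frac32-\alpha)}{\zeta\sqrt\pi\,\Gamma(1-\alpha)}\cdot\frac{\log n}{n^{2\alpha-1}}.$$

*(ii) $T\,\Phi(H)\to2b_\alpha$ and $\operatorname{bis}(H)/a_n\to b_\alpha$.*

The usual passage from the spectral gap to the mixing time loses a factor $\log n$. The next result shows that no such loss occurs here.

**Theorem 2 (scaling limit and mixing).** *Let $\alpha\in(\frac12,1)$ and $\nu>0$.*

*(i) For every bounded continuous function $F$ on the Skorokhod space $D([0,\infty),\mathbb T)$,*
$$\max_{v\in H}\big|\mathbf E_vF\big((\theta_{X_{tT}}-\theta_v)_{t\ge0}\big)-\mathbb EF(Z)\big|\to0 .$$

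*(ii) For every $t>0$,*
$$\max_{u,v\in H}\Big|\frac{\mathbf P_v(X_{tT}=u)}{\mu(u)}-q_t(\theta_u-\theta_v)\Big|\to0 .$$

*(iii) The function $d(t):=\frac12\int|q_t-1|\,d\sigma$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$, and $t_{\rm mix}(\varepsilon)/T\to d^{-1}(\varepsilon)$ for every $\varepsilon\in(0,1)$. In particular, there is no cutoff.*

Thus, on the time scale $T$, the starting vertex matters only through its angle, even if it has the largest degree or ends a dangling path. The same uniformity allows us to read the angles off the graph.

**Theorem 3 (eigenvectors).** *Let $\varphi_1,\varphi_2$ be real eigenfunctions for $\lambda_1,\lambda_2$, orthonormal in $L^2(\mu)$. There is a random orthogonal $2\times2$ matrix $O_n$ such that*
$$\max_{v\in H}\big|(\varphi_1(v),\varphi_2(v))-\sqrt2\,(\cos\theta_v,\sin\theta_v)\,O_n\big|\to0 .$$

### 1.3 Structure and strategy of proof

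Our walk has a radial and angular structure like that in the work of Kiwi, Linker and Mitsche [17] on detection by Brownian particles in the hyperbolic disk. They separate radial from angular movement and add up the angular movement produced in each radial band. Rare visits to inner bands make this sum heavy-tailed. At one critical angular speed, the rarity of a band exactly offsets the speed inside it. All bands then contribute equally, and a logarithm appears.

The walk on the static graph turns out to be at a similar balance for *every* $\alpha\in(\frac12,1)$. About $nw^{-2\alpha}$ vertices have degree of order $w$, and on average each has about $w^{2\alpha}n^{1-2\alpha}$ edges spanning a macroscopic angle. So every dyadic band of degrees between $n^{1-1/(2\alpha)}$ and $n^{1/(2\alpha)}$ carries about $n^{2-2\alpha}$ such edges. Summing over the bands gives $a_n$.

Counting edges only bounds $\lambda_1$ from above. The radius of our walk is not a Markov process, and the walk might often undo a long jump by recrossing the same edge. To exclude this, we prove an inequality for each band, with a constant that does not depend on the band (Proposition 11). It yields a comparison between the Dirichlet forms of the walk and of $Z$, with constant $1+o(1)$ (Theorem 13). A level-set iteration then makes the estimates uniform in the starting vertex.

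### 1.4 Related work

The closest earlier work is [18]. Together with the diameter bound of Müller and Staps [21], it gives, for any $\omega_n\to\infty$ and with probability tending to one,
$$\frac{c}{n^{2\alpha-1}\log n}\le\lambda_1\le2\Phi(H)\le\frac{\omega_n\log n}{n^{2\alpha-1}},\qquad \operatorname{bis}(H)\ge\frac{c\,n^{2-2\alpha}}{\log n}.$$
This leaves a factor of about $\log^2n$ for the gap and $\log^3n$ for the mixing time. To our knowledge these were the best bounds available. The estimates of [18] are the ones quoted by Kiwi, Schepers and Sylvester [19], who found the orders of the hitting and cover times, and by Fernley and Hirsch [11] in their recent study of the voter model.

For long-range percolation, stable scaling limits were proved by Crawford and Sly [8] and by Berger and Tokushige [6]. Its mixing time was studied by Benjamini, Berger and Yadin [5]. Cipriani and Salvi [7] studied the mixing time of scale-free percolation on a one-dimensional torus. Laplacian eigenvectors have been used as a heuristic for inferring hyperbolic angles [1, 22], and Theorem 3 justifies this for the normalized Laplacian.

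Several of our tools have precedents. The tiling, the infinite limit graph and versions of Lemma 6 appear in the work of Fountoulakis and Müller [12] and Friedrich and Krohmer [14]. Flows through completely joined cells are used in [18, 19]. Comparing a graph with a continuum through a transport map is standard for random geometric graphs [15]. Croydon, Hambly and Kumagai [9] derive convergence of mixing times from local limit theorems. We also use Nash's method [10] and the level-set method of De Giorgi and Stampacchia [16].

### 1.5 Organization

Section 2 collects facts about the graph. Section 3 counts the edges responsible for angular movement, and Section 4 proves the estimates across radial bands. Section 5 combines the two and proves the main results. Section 6 lists further questions. The appendix treats the volume of $H$.

### 1.6 Global conventions

We write
$$\gamma:=2\alpha\in(1,2),\qquad s:=\gamma-1\in(0,1),\qquad N:=n/\nu .$$
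Positive constants $c,C$ may depend on $\alpha,\nu$, and $\asymp$ means equality up to such constants. The letter $L$ stands for a bound of the form $C(\log n)^C$. All three may change from line to line. We take $n$ large, and *a.a.s.* means with probability tending to one.

For $\theta\in\mathbb T$, $|\theta|\in[0,\pi]$ is its distance to $0$, so $|\theta|/\pi\le\rho(\theta)\le|\theta|/2$. We put $\rho_{uv}:=\rho(\theta_u-\theta_v)$, and say that $v$ lies in an arc if $\theta_v$ does. Norms and inner products refer to $\mu$ on $H$ and to $\sigma$ on $\mathbb T$, and $\|\cdot\|$ is the $L^2$ norm.

## 2. Preliminaries

**Lemma 4.** *The sequence $(\kappa_j)_{j\ge0}$ is strictly increasing, $\kappa_j\asymp j^s$, and $\kappa_1=2\Gamma(\frac32-\alpha)/(\sqrt\pi\,\Gamma(2-\alpha))$.*

*Proof.* We have
$$\eta_j:=\kappa_{j+1}-\kappa_j=\frac2\pi\int_0^\pi\sin((2j+1)x)\sin^{1-\gamma}x\,dx,$$
and $\kappa_1=\eta_0$ is a beta integral. Integrating the derivative of $\sin^{2-\gamma}(x)\sin(2jx)$ over $[0,\pi]$ gives $(j+1-\alpha)\eta_j=(j-1+\alpha)\eta_{j-1}$. Hence $\eta_j>0$ and $\eta_j\asymp (j+1)^{2\alpha-2}$. ∎

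### 2.1 Weights, bands and blocks

The *weight* of $v$ is $w_v:=e^{(R-r_v)/2}$. The expected number of vertices of weight above $W^*:=n^{1/\gamma}\log n$ tends to zero. We therefore restrict the Poisson process to weights in $[1,W^*]$. Its intensity is then
$$(1+o(1))\,n\gamma w^{-\gamma-1}\,dw\,\sigma(d\theta). \tag{2}$$
Since $W^*=o(N)$, condition (1) becomes
$$u\sim v\iff\rho_{uv}\le(1+o(1))\,w_uw_v/N. \tag{3}$$
Both error terms are uniform and depend only on the weights.

The $k$-th *band* is $V_k:=\{v:2^k\le w_v<2^{k+1}\}$, and $V_k(I)$ is its part in an arc $I$. Let $J:=\lceil\log_2(32\pi N)\rceil$. For $0\le j\le J$, cut $[0,2\pi)$ into $2^{J-j}$ equal arcs, said to have *level* $j$. Their length lies between $2^j/(32N)$ and $2^j/(16N)$. By (3):

> Distinct vertices of $V_k$ and $V_{k'}$ are adjacent if they lie in equal or neighboring arcs of some level $j\le k+k'+3$. $\qquad(4)$

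We fix three integers $k_0<k_1<k_2$.

- $k_0$ is the smallest integer with $2^{(2-\gamma)k_0}\ge\log^2n$. Vertices in bands $k\ge k_0$ are *heavy*, and the others are *light*.
- $k_1$ is chosen so that $m:=2^{J-2k_1}\asymp e^{\sqrt{\log n}}$. The $m$ arcs of level $2k_1$ are *blocks*. We put $\ell:=4^{k_1}\asymp n/m$.
- $k_2$ is chosen so that $W:=2^{k_2+1}$ satisfies $W^\gamma\asymp n/m^4$. Vertices of weight below $W$ are *ordinary*, and the others are *hubs*.

Finally, let $\delta:=m^{-s/2}$ and $M:=\lfloor\delta^{-1/2}\rfloor$. Note that $m=n^{o(1)}$, while $Lm^{-c}\to0$ for every $c>0$.

**Lemma 5.** *A.a.s. the following hold.*

*(i) For all $k$ and $x$, every arc of length $x$ contains at most $C(nx2^{-\gamma k}+\log n)$ vertices of $V_k$. It therefore contains at most $Cnx+L$ vertices in all.*

*(ii) If $I$ has level $j$, $k\le k_2$ and $2^{j-\gamma k}\ge\log^2n$, then $|V_k(I)|\asymp2^{j-\gamma k}$.*

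*(iii) The sum of $w_v^\gamma$ over all hubs is at most $n\log n$.*

*(iv) Every vertex $u$ has at most $C(w_u2^{-sk}+\log n)$ neighbors in $V_k$, so $\deg u\le Lw_u$. For $0<y\le\pi$, it has at most $Lw_u^\gamma n^{-s}y^{-\gamma}$ neighbors at angular distance $y$ or more.*

*Proof.* Chernoff's bound and a union bound give (ii), and also (i) for arcs of levels $0,\dots,J$. An arbitrary arc of length $x$ is covered by two of these of length $O(x+1/n)$. The sum in (iii) has mean $O(n\log(W^*/W))=o(n\log n)$, so Markov's inequality applies.

The neighbors of $u$ in $V_k$ lie within angle $Cw_u2^k/n$ of $u$, so (i) gives the first claim of (iv). Only bands with $2^k\ge cny/w_u$ contain neighbors at distance $y$ or more. Over these bands, the terms $w_u2^{-sk}$ sum to at most $Cw_u^\gamma(ny)^{-s}$. The terms $\log n$ sum to $O(\log^2n)$. They occur only if $W^*\ge cny/w_u$, in which case $w_u^\gamma n^{-s}y^{-\gamma}\ge c/\log^\gamma n$. ∎

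For an arc $I$ of level $2k$ with $k_0\le k\le k_1$, put $K(I):=V_k(I)$. By (4) and Lemma 5, this is a clique of size $\asymp2^{(2-\gamma)k}$. If $k<k_1$, it is completely joined to $K(I^+)$, where $I^+\supset I$ has level $2k+2$. The cliques of neighboring blocks are also completely joined.

For a heavy vertex $v\in V_k$, let $B_v:=V_{k_0}(I)$, where $I$ is the arc of level $k+k_0$ containing $v$. The set $B_v$ lies in the block of $v$, and each of its elements is $v$ or a neighbor of $v$. Moreover,
$$|B_v|\asymp2^{k-sk_0}\ge(\deg v)/L. \tag{5}$$

### 2.2 The giant component

**Lemma 6.** *Let two vertices of weight at least $w$ bound a closed arc $I$ of length at most $w^2/(4N)$. If $u\sim u'$, with $u$ in $I$ and $u'$ outside $I$, then $u$ or $u'$ is equal or adjacent to one of the two bounding vertices.*

*Proof.* A shortest arc from $u$ to $u'$ passes through a bounding vertex $z$. If $w_u\le w/4$, then $\rho_{zu'}\le\rho_{uu'}\le2w_uw_{u'}/N\le w_zw_{u'}/(2N)$. Otherwise $\rho_{zu}\le w^2/(8N)\le w_zw_u/(2N)$. In both cases (3) applies. ∎

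**Lemma 7.** *A.a.s. all heavy vertices belong to $H$, and every other component has at most $L$ vertices. Moreover, each light $v\in H$ can be joined by a path to a heavy vertex $v^*$ in the same or a neighboring block. These paths have at most $L$ edges, and each edge is used by at most $L$ of them.*

*Proof.* The cliques $K(I)$ and the sets $B_v$ connect all heavy vertices. There are at least $n/L$ of these.

Let $v$ be light, and consider its arc of level $2k_0$. Choose a vertex of $V_{k_0}$ in each of the two neighboring arcs. They bound an arc $I$ containing $v$, to which Lemma 6 applies with $w=2^{k_0}$. If the component of $v$ has no heavy vertex, it is confined to $I$ and has at most $L$ vertices. This proves the first assertion.

Otherwise, follow a path from $v$ to a heavy vertex, stopping when it first meets a heavy vertex or leaves $I$. If it leaves $I$ along an edge with two light endpoints, finish it with the edge supplied by Lemma 6. We obtain a simple path whose vertices, except the last, are light and within angle $L/n$ of $v$. Lemma 5(i) bounds its length and the number of paths through any edge. The last edge spans an angle of at most $LW^*/n=o(1/m)$. ∎

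The next lemma is proved in the appendix.

**Lemma 8.** *We have $\operatorname{vol}(H)/n\to\zeta\in(0,\infty)$ in probability, and a.a.s. $|H|\asymp n$. A.a.s., every block contains a fraction $1/m+O(m^{-3})$ of the volume of $H$, and a fraction $1/m+O(m^{-3})$ of its vertices.*

List the vertices of $H$ by increasing angle in $[0,2\pi)$, and assign to them consecutive intervals of $\sigma$-measure $\mu(v)$. This defines a map $\iota:\mathbb T\to H$ that sends $\sigma$ to $\mu$. By Lemma 8, $\iota(x)$ lies in the block of $x$ or in a neighboring one. In particular,
$$\sup_x|\theta_{\iota(x)}-x|\le C/m. \tag{6}$$

## 3. Angular movement

Two blocks are *far* if their angular distance is at least $\delta$. An edge is *long* if it joins ordinary vertices in far blocks. By (3), its endpoints have weight at least $cn\delta/W=n^{1-1/\gamma+o(1)}$. They are therefore heavy and lie in $H$. Let $e(A,A')$ be the number of long edges between blocks $A$ and $A'$.

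**Proposition 9.** *A.a.s., uniformly over far blocks,*
$$e(A,A')=(1+o(1))\,a_n\int_A\int_{A'}\rho(\theta-\theta')^{-\gamma}\,\sigma(d\theta)\sigma(d\theta').$$
*Moreover, a.a.s. the sum of $\rho_{uv}$ over all edges that are not long is $o(a_n)$.*

*Proof.* For $W<z<W^2$,
$$\iint_{[1,W]^2}\mathbf 1_{\{ww'\ge z\}}\,\frac{\gamma^2\,dw\,dw'}{(ww')^{\gamma+1}}=z^{-\gamma}\Big(\gamma\int_{z/W}^W\frac{dw}w-1\Big)+W^{-2\gamma}.$$
The integral of $dw/w$ expresses the equal contribution of the bands. For far blocks, (3) leads to $z=(1+o(1))N\rho=n^{1+o(1)}$. Then $\gamma\log(W^2/z)=(2-\gamma+o(1))\log n$, so by (2), $\mathbb Ee(A,A')$ has the stated form.

Let $y$ be the distance between $A$ and $A'$. The expected number of ordinary neighbors that an ordinary point in one block has in the other is at most
$$\bar d:=C\,\frac nm\Big(\frac W{ny}\Big)^\gamma\le Cm^{-3}\,\mathbb Ee(A,A').$$
The Poisson processes in the two blocks are independent. Separating pairs of edges by their common endpoints, the Mecke formula gives
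$$\operatorname{Var}e(A,A')\le(1+2\bar d)\,\mathbb Ee(A,A')\le Cm^{-3}(\mathbb Ee(A,A'))^2 .$$
A relative deviation above $m^{-1/4}$ thus has probability $O(m^{-5/2})$. A union bound over at most $m^2$ pairs proves the first assertion.

For the second, consider adjacent ordered pairs whose first weight lies in $[w_-,w_+]$. By (2) and (3), their intensity with respect to $\sigma\otimes\sigma$ is at most $Cn^{2-\gamma}\rho^{-\gamma}\log(w_+/w_-)$. An edge that is not long either has a hub as an endpoint or spans an angle of at most $2\delta$. The expected sum is therefore at most
$$Cn^{2-\gamma}\big(\log(W^*/W)+\delta^{2-\gamma}\log n\big)=o(a_n),$$
and Markov's inequality concludes the proof. ∎

From here until the end of Section 5, we fix an arbitrary sequence of graphs satisfying Lemmas 5, 7, 8 and Proposition 9, with deterministic error terms. Limits proved along all such sequences hold in probability.

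**Corollary 10.** *If $F$ is symmetric and Lipschitz on $\mathbb T^2$ and vanishes on the diagonal, then*
$$\frac1{a_n}\sum_{uv\in E(H)}F(\theta_u,\theta_v)\to\frac12\iint F(\theta,\theta')\,\rho(\theta-\theta')^{-\gamma}\,\sigma(d\theta)\sigma(d\theta').$$

*Proof.* Since $|F|=O(\rho)$, the integral converges absolutely and only long edges matter. Replacing $F$ by a constant on each pair of far blocks costs $O(m^{-1}\delta^{-s})=o(1)$. Now apply Proposition 9. ∎

## 4. Radial movement

In this section we show that a function of small energy is nearly constant on each block, across all bands. For $f:H\to\mathbb R$, let
$$D(f):=\sum_{uv\in E(H)}(f(u)-f(v))^2,\qquad\mathcal E(f):=D(f)/a_n .$$
Then $\mathcal E(f)=\langle f,\Delta f\rangle$, where $\Delta:=T(I-P)$.

For vertex sets $B,B'$, let $f_B$ be the unweighted average of $f$ on $B$, and let $D(B,B'):=\sum_{u\in B,v\in B'}(f(u)-f(v))^2$. Let $g$ be the step function on $\mathbb T$ that equals $g_A:=f_{K(A)}$ on each block $A$, and put
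$$\tilde f(v):=f(v)-g(\theta_v).$$

**Proposition 11.** *For every $f$ and every $k_0\le k\le k_2$,*
$$2^{\gamma k}\sum_{v\in V_k}\tilde f(v)^2\le C\ell^sD(f).$$

*Proof.* First let $k\le k_1$. Let $g_k$ equal $f_{K(I)}$ on each arc $I$ of level $2k$, so that $g_{k_1}=g$. For $k<k_1$, Jensen's inequality gives
$$(f_{K(I)}-f_{K(I^+)})^2\le C4^{-(2-\gamma)k}D(K(I),K(I^+)).$$
Multiply by $n\sigma(I)\asymp4^k$ and sum over $I$. All pairs involved are distinct edges, so $n\|g_k-g_{k+1}\|^2\le C4^{sk}D(f)$. The triangle inequality and a geometric sum then give $n\|g_k-g\|^2\le C\ell^sD(f)$. Since $2^{\gamma k}|K(I)|\asymp n\sigma(I)$, we get
$$2^{\gamma k}\sum_{v\in V_k}(g_k(\theta_v)-g(\theta_v))^2\le C\ell^sD(f).$$
Inside the cliques,
$$2^{\gamma k}\sum_{v\in V_k}(f(v)-g_k(\theta_v))^2\le2^{\gamma k}\sum_I\frac{D(K(I),K(I))}{|K(I)|}\le C4^{sk}D(f).$$
These two bounds prove the claim for $k\le k_1$.

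Now let $k_1<k\le k_2$. We pair the band $k$ with the band $k':=2k_1-k$, which satisfies $k_0\le k'<k_1$. For a block $A$, the sets $B:=V_k(A)$ and $B':=V_{k'}(A)$ are completely joined. Their sizes are of order $\ell2^{-\gamma k}$ and $\ell2^{-\gamma k'}$, with product of order $\ell^{2-\gamma}$. Average the inequality
$$\tilde f(u)^2\le2(f(u)-f(v))^2+2\tilde f(v)^2$$
over $B\times B'$ and multiply by $\ell$. This yields
$$2^{\gamma k}\sum_{u\in B}\tilde f(u)^2\le C\ell^sD(B,B')+C2^{\gamma k'}\sum_{v\in B'}\tilde f(v)^2 .$$
Sum over the blocks and apply the first case to $k'$. ∎

We will often use the identity of orders
$$\ell^sD(f)/n\asymp m^{-s}(\log n)\,\mathcal E(f). \tag{7}$$

**Proposition 12.** *For every $f$,*
$$\|\tilde f\|^2+\|f\circ\iota-g\|^2\le Lm^{-s}\mathcal E(f).$$

*Proof.* If $v$ is heavy, averaging over $B_v$ and using (5) gives
$$\deg(v)\tilde f(v)^2\le L\sum_{u\in B_v}\big((f(u)-f(v))^2+\tilde f(u)^2\big).$$
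Each $u\in V_{k_0}$ belongs to at most $\deg u+1\le L$ of the sets $B_v$. By Proposition 11 with $k=k_0$,
$$\sum_{v\text{ heavy}}\deg(v)\tilde f(v)^2\le L\ell^sD(f). \tag{8}$$
The cliques of neighboring blocks are completely joined, so Jensen's inequality also gives
$$\sum_{A,A'\text{ neighboring}}(g_A-g_{A'})^2\le C\ell^{s-1}D(f). \tag{9}$$

If $v\in H$ is light, then $\deg v\le L$, and with $v^*$ from Lemma 7,
$$\tilde f(v)=\big(f(v)-f(v^*)\big)+\tilde f(v^*)+\big(g(\theta_{v^*})-g(\theta_v)\big).$$
We sum the square of each term over $v$. The first sum is at most $LD(f)$, by Cauchy–Schwarz along the paths. The second is at most $L\ell^sD(f)$ by (8), because a heavy vertex $u$ ends at most $L\deg u$ paths. The third is at most $C\ell^sD(f)$ by (9), because a block contains $O(\ell)$ vertices. Dividing by $\operatorname{vol}(H)\asymp n$ and using (7) bounds $\|\tilde f\|^2$.

Finally, $\iota$ moves each point by at most one block. By (9), the function $x\mapsto g(\theta_{\iota(x)})-g(x)$ has squared norm at most $Cm^{-1}\ell^{s-1}D(f)\le C\ell^sD(f)/n$. Since $\|\tilde f\circ\iota\|=\|\tilde f\|$, this bounds the second term. ∎

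## 5. General case: comparison with the circle

For $F\in L^2(\sigma)$ with Fourier coefficients $\widehat F(j)$, let
$$Q(F):=\sum_j\kappa_j|\widehat F(j)|^2=\frac12\iint\frac{(F(\theta)-F(\theta'))^2}{\rho(\theta-\theta')^\gamma}\,d\sigma\,d\sigma,\qquad Q_M(F):=\sum_j\kappa_{|j|\wedge M}|\widehat F(j)|^2 .$$
Thus $Q$ is the Dirichlet form of $Z$.

**Theorem 13.** *There is a sequence $\varepsilon_n\to0$ such that, for every $f:H\to\mathbb R$,*
$$Q_M(f\circ\iota)\le(1+\varepsilon_n)\,\mathcal E(f).$$

*Proof.* The endpoints of long edges lie in the bands $k_0,\dots,k_2$. Lemma 5(iv) and Proposition 11, summed over these $O(\log n)$ bands, give
$$\sum_{uv\text{ long}}(\tilde f(u)-\tilde f(v))^2\le Ln^{-s}\delta^{-\gamma}\ell^sD(f)\le Lm^{-s(1-\alpha)}D(f)=o(1)D(f).$$
By the triangle inequality, $\sum_{uv\text{ long}}(g(\theta_u)-g(\theta_v))^2\le(1+o(1))D(f)$. Points at distance $2\delta$ or more lie in far blocks. Proposition 9 and Parseval's identity therefore give
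$$\sum_j\kappa_j'|\widehat g(j)|^2\le(1+o(1))\mathcal E(f),\qquad\kappa'_j:=\int_{|\theta|\ge2\delta}(1-\cos j\theta)\rho(\theta)^{-\gamma}\,\sigma(d\theta).$$

If $1\le|j|\le\delta^{-3/4}$, then $\kappa_j-\kappa_j'\le Cj^2\delta^{3-\gamma}=C|j|^s(|j|\delta)^{3-\gamma}$, which is $o(\kappa_j)$ uniformly. If $|j|>\delta^{-3/4}$, put $y:=4\delta^{3/4}$. Then $\int_y^{2y}(1-\cos j\theta)\,d\theta\ge y/2$, so $\kappa'_j\ge c\delta^{-3s/4}\ge\kappa_M$. It follows that $Q_M(g)\le(1+o(1))\mathcal E(f)$.

By Proposition 12, and since $M\le m^{s/4}$,
$$Q_M(f\circ\iota-g)\le\kappa_MLm^{-s}\mathcal E(f)=o(1)\mathcal E(f).$$
The triangle inequality for $Q_M^{1/2}$ finishes the proof. ∎

Two consequences will be used repeatedly. For $1\le y\le M$,
$$\sum_{|j|\ge y}|\widehat{f\circ\iota}(j)|^2\le Cy^{-s}\mathcal E(f). \tag{10}$$
Bounding each remaining coefficient by $\|f\|_1$ gives the Nash inequality
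$$\|f\|^2\le Cy^{-s}\mathcal E(f)+3y\|f\|_1^2. \tag{11}$$

### 5.1 Eigenvalues and cuts

*Proof of Theorem 1(i).* The map $f\mapsto f\circ\iota$ is an isometry. The min–max principle and Theorem 13 therefore give $\liminf T\lambda_i\ge\kappa_{\lceil i/2\rceil}$.

For the converse, evaluate trigonometric polynomials of degree at most $\lceil i/2\rceil$ at the angles $\theta_v$. On this finite-dimensional space, inner products converge by (6), and $\mathcal E$ converges to $Q$ by Corollary 10. The min–max principle gives the matching upper bound. The formula for $\lambda_1$ follows from Lemmas 4 and 8. ∎

For cuts we use the rearrangement inequality on the circle [4, 13]. It states that if $k(\theta)$ is a bounded nonincreasing function of $|\theta|$, then among sets $B$ of given measure, arcs maximize $\int_B\int_Bk(\theta-\theta')\,d\sigma\,d\sigma$. Apply it to $\rho^{-\gamma}\wedge K$ and let $K\to\infty$. For $p:=\sigma(B)\le\frac12$, we obtain
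$$Q(\mathbf 1_B)\ge\int\min\Big\{p,\frac{|\theta|}{2\pi}\Big\}\rho(\theta)^{-\gamma}\,\sigma(d\theta)\ge2p\,b_\alpha. \tag{12}$$

*Proof of Theorem 1(ii).* For the upper bounds, take $\lfloor|H|/2\rfloor$ cyclically consecutive vertices, starting from a uniformly chosen one. An edge whose endpoints are $r$ places apart is cut with probability at most $2r/|H|$. For long edges this is $(1+o(1))|\theta_u-\theta_v|/\pi$, by Lemma 8. For every edge it is at most $C\rho_{uv}+L/n$, by Lemma 5(i). Proposition 9 and Corollary 10 show that the expected size of the cut is at most $(b_\alpha+o(1))a_n$. All the sets considered have $\mu$-measure $\frac12+o(1)$, so both upper bounds follow.

Now let $S$ attain the conductance, so that $\mathcal E(\mathbf 1_S)/\mu(S)=T\Phi(H)=O(1)$. Applying (11) with a large constant $y$ gives $\mu(S)\ge c$. By (10), every subsequence has a further subsequence along which $\mathbf 1_S\circ\iota$ converges in $L^2$. The limit is an indicator $\mathbf 1_B$ with $c\le\sigma(B)\le\frac12$. By Theorem 13 and Fatou's lemma, $\liminf\mathcal E(\mathbf 1_S)\ge Q(\mathbf 1_B)$. Hence (12) gives $\liminf T\Phi(H)\ge2b_\alpha$.

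The same compactness argument applies when $S$ is a minimum bisection. It remains to check that $\sigma(B)=\frac12$ in this case. Choose a continuous $\psi$ with $\|\psi-\mathbf 1_B\|_1\le\varepsilon$. The uniform measure on $H$ is at most $C\mu$, so by (6),
$$\frac1{|H|}\sum_{v\in H}|\mathbf 1_S(v)-\psi(\theta_v)|\le C\varepsilon+o(1).$$
By Lemma 8, the average of $\psi(\theta_v)$ over $H$ tends to $\int\psi\,d\sigma$. Thus $|\sigma(B)-\frac12|\le C\varepsilon$ for every $\varepsilon>0$. ∎

### 5.2 Uniform bounds

We now show that trigonometric functions are approximate eigenfunctions at every vertex. Their local energy is controlled by the measure
$$\chi(u):=\frac1{a_n}\sum_{v\sim u}\rho_{uv}^2,\qquad u\in H.$$

**Lemma 14.** *For every $f$ and every $x\in[1/M,1]$,*
$$\sum_{u}\chi(u)f(u)^2\le Cx^s\mathcal E(f)+Cx^{-1}\|f\|^2 .$$

*Proof.* By Proposition 12, $\|g\|^2\le2\|f\|^2+Lm^{-s}\mathcal E(f)$. Also $x^{-1}Lm^{-s}\le x^s$, because $M^\gamma\le m^{s/2}$. It thus suffices to bound the sum by
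$$Cx^s\mathcal E(f)+Cx^{-1}\big(\|g\|^2+Lm^{-s}\mathcal E(f)\big). \tag{13}$$

*Ordinary vertices.* Sum Lemma 5(iv) over dyadic distances. This shows that the neighbors within angle $y$ of $u$ contribute at most $Ly^{2-\gamma}w_u^\gamma/n$ to $\chi(u)$. In particular, $\chi(u)\le Lw_u^\gamma/n$. Proposition 11 for heavy vertices and Proposition 12 for light ones now give
$$\sum_{u\text{ ordinary}}\chi(u)\tilde f(u)^2\le Lm^{-s}\mathcal E(f).$$
We claim that the ordinary vertices of a block $A$ have total $\chi$-mass at most $C/m$. There are three kinds of edges to consider.

- Edges spanning an angle of at most $2\delta$ contribute at most $L\delta^{2-\gamma}/m\le1/m$. Here we use that the sum of $w_u^\gamma$ over the ordinary vertices of $A$ is $O(\ell\log n)$.
- Long edges contribute $O(m^{-2})$ for each far block, by Proposition 9.
- A hub $v$ at distance $y\ge\delta$ from $A$ is adjacent only to vertices of $A$ of weight at least $cny/w_v$. At most $C\ell(w_v/(ny))^\gamma$ of these are ordinary. So $v$ contributes at most $Cw_v^\gamma/(mn\log n)$, and these terms sum to $O(1/m)$ by Lemma 5(iii).

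The claim gives $\sum_{u\text{ ordinary}}\chi(u)g(\theta_u)^2\le C\|g\|^2$. The ordinary vertices therefore contribute at most (13).

*Hubs.* For a hub $u$, the term $\log n$ in Lemma 5(iv) is dominated by $w_u2^{-sk}$. Hence
$$\chi(u)\le\frac C{a_n}\sum_kw_u2^{-sk}\min\{1,w_u2^k/n\}^2\le\frac{Cw_u^\gamma}{n\log n}.$$
By Lemma 5(iii), the hubs have total $\chi$-mass $O(1)$.

Let $u\in V_k$ be a hub. Choose the arc $I$ containing $u$ whose level $j$ satisfies $x/2<2^{j-J}\le x$, and put $k':=j-k$. Then $2^{k'}=n^{1-1/\gamma+o(1)}$, so $k_0\le k'\le k_2$. The set $B:=V_{k'}(I)$ consists of neighbors of $u$, and
$$|B|\asymp nx2^{-\gamma k'}\asymp w_u^\gamma(nx)^{-s}.$$
Averaging $f(u)^2\le2(f(u)-f(v))^2+2f(v)^2$ over $v\in B$ gives
$$\chi(u)f(u)^2\le\frac{Cx^s}{a_n}D(\{u\},B)+\frac{C\chi(u)}x\cdot\frac{2^{\gamma k'}}n\sum_{v\in V_{k'}}f(v)^2 .$$
By Proposition 11 and (7), the last factor is at most $C\|g\|^2+Lm^{-s}\mathcal E(f)$. Distinct hubs use distinct edges, so summing over $u$ gives (13). ∎

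Let $P_t:=e^{-t\Delta}$ be the semigroup of $(X_{tT})_{t\ge0}$.

**Proposition 15.** *For every fixed $j\in\mathbb Z$,*
$$\sup_{t\ge0}\,\max_{v\in H}\big|\mathbf E_ve^{ij(\theta_{X_{tT}}-\theta_v)}-e^{-t\kappa_j}\big|\to0 .$$

*Proof.* We may assume $j\ge1$, and we allow constants to depend on $j$. Let $\Psi(\theta)$ be $\cos j\theta$ or $\sin j\theta$. Put $\psi(v):=\Psi(\theta_v)$ and $\kappa:=\kappa_j$, and define
$$h:=(I+\Delta)^{-1}(\Delta-\kappa)\psi=\psi-(1+\kappa)(I+\Delta)^{-1}\psi. \tag{14}$$
The resolvent contracts the supremum norm, so $\|h\|_\infty\le2+\kappa$. For every $f$,
$$\langle h,f\rangle+\mathcal E(h,f)=\mathcal E(\psi,f)-\kappa\langle\psi,f\rangle. \tag{15}$$

*Step 1: $h$ has small energy.* By Theorem 13, the quadratic form $\mathcal R(f):=(1+\varepsilon_n)\mathcal E(f)-Q_M(f\circ\iota)$ is nonnegative. By (6), $Q_M(\psi\circ\iota-\Psi)\le C\kappa_Mm^{-2}\to0$. By Corollary 10, $\mathcal E(\psi)\to Q(\Psi)=Q_M(\Psi)$. Hence $\mathcal R(\psi)\to0$.

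Write $\|f\|_*^2:=\|f\|^2+\mathcal E(f)$. The Cauchy–Schwarz inequality, applied to $\mathcal R$ and to $Q_M$, gives uniformly in $f$
$$\mathcal E(\psi,f)=Q_M(\Psi,f\circ\iota)+o(\|f\|_*)=\kappa\langle\psi,f\rangle+o(\|f\|_*).$$
Taking $f=h$ in (15) shows that $\|h\|_*\to0$.

*Step 2: $h$ is uniformly small.* Let $\bar\chi:=\chi+\mu$. Lemma 14 with $x=y^{-s/2}$, followed by (11), gives
$$\sum_u\bar\chi(u)f(u)^2\le Cy^{-s^2/2}\mathcal E(f)+Cy^2\|f\|_1^2,\qquad1\le y\le M. \tag{16}$$
For $z>0$, put $b(z):=\bar\chi(h>z)$ and $f:=(h-z)_+$. Then $\|f\|_1\le Cb(z)$. Only edges meeting $\{h>z\}$ contribute to $\mathcal E(\psi,f)$, and $|\psi(u)-\psi(v)|\le C\rho_{uv}$. Since $\langle h,f\rangle\ge0$, equation (15) yields
$$\mathcal E(f)\le\mathcal E(h,f)\le C\sqrt{b(z)\mathcal E(f)}+Cb(z).$$
Thus $\mathcal E(f)\le Cb(z)$.

Suppose that $0<b(z)\le1$, and apply (16) with $y:=\min\{M,b(z)^{-1/4}\}$. Since $y^2b(z)\le y^{-2}$, for every $\eta>0$ we get
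$$\eta^2\,b(z+\eta)\le Cy^{-s^2/2}\,b(z).$$
So raising the level $z$ by $C(b(z)^{s^2/16}+M^{-s^2/4})$ at least halves $b(z)$.

Start from a fixed level $\varepsilon>0$. By Step 1 and (16) with $y=1$, we have $b(\varepsilon)\to0$. Every nonempty set has $\bar\chi$-mass at least $c/n$, so the level set is empty after $O(\log n)$ halvings. Therefore
$$\max h\le\varepsilon+Cb(\varepsilon)^{s^2/16}+CM^{-s^2/4}\log n=\varepsilon+o(1).$$
The same argument applies to $-h$, so $\|h\|_\infty\to0$.

*Step 3: the semigroup.* By (14), $(\Delta-\kappa)(\psi-h)=(1+\kappa)h$. Consequently,
$$P_t(\psi-h)-e^{-\kappa t}(\psi-h)=-(1+\kappa)\int_0^te^{-\kappa(t-r)}P_rh\,dr .$$
This gives $\|P_t\psi-e^{-\kappa t}\psi\|_\infty\le C\|h\|_\infty$ for all $t$. Combining the cosine and the sine proves the proposition. ∎

### 5.3 Scaling limit, mixing time and eigenvectors

Write $p_t(v,u):=\mathbf P_v(X_{tT}=u)/\mu(u)$.

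**Lemma 16.** *For every fixed $t>0$, both $\|p_t(v,\cdot)\|$ and $\mathcal E(p_t(v,\cdot))$ are bounded uniformly in $v$ and $n$.*

*Proof.* Let $U(t):=\|p_t(v,\cdot)\|^2$. Then $U(0)\le Cn$ and $U'=-2\mathcal E(p_t(v,\cdot))$. While $U\ge6$, inequality (11) with $y=\min\{M,U/6\}$ gives
$$U'\le-cU\min\{U,M\}^s.$$
Hence $U$ falls below $M$ within time $O(M^{-s}\log n)=o(1)$. From then on $(U^{-s})'\ge c$, until $U\le6$. So $U(t)\le C(1+t^{-1/s})$ for large $n$. Finally, the spectral theorem gives $\mathcal E(p_t(v,\cdot))\le U(t/2)/t$. ∎

*Proof of Theorem 2.* (i) Take any sequence of starting vertices, and put $Y_t:=\theta_{X_{tT}}-\theta_{X_0}$. By Proposition 15 and the Markov property, the joint Fourier coefficients of the increments of $Y$ converge to those of $Z$. So the finite-dimensional distributions converge.

Since $\mathbb T$ is compact, Aldous's criterion [2] gives tightness provided that $Y_{\tau_n+t_n}-Y_{\tau_n}\to0$ in probability for all bounded stopping times $\tau_n$ and all $t_n\to0$. This holds because, by the strong Markov property and Proposition 15,
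$$\mathbf E\big[1-\cos(Y_{\tau_n+t_n}-Y_{\tau_n})\big]\le1-e^{-\kappa_1t_n}+o(1)\to0 .$$

(ii) Let $F_v:=p_t(v,\iota(\cdot))$. By (6) and Proposition 15, for every fixed $j$ we have $\widehat F_v(j)=e^{-ij\theta_v}e^{-t\kappa_j}+o(1)$, uniformly in $v$. Lemma 16 and (10) bound the high frequencies uniformly. Hence
$$\max_v\|F_v-q_t(\cdot-\theta_v)\|\to0. \tag{17}$$
By reversibility, $p_{2t}(v,u)=\langle F_v,F_u\rangle$. This equals $q_{2t}(\theta_u-\theta_v)+o(1)$, uniformly in $u$ and $v$.

(iii) The total variation distance at time $tT$ from the start $v$ is $\frac12\|F_v-1\|_1$. By (17), it tends to $d(t)$ uniformly in $v$.

The Fourier series of $q_t$ shows that $d$ is continuous and that $d(t)\ge\frac12e^{-\kappa_1t}>0$. Since $Z_t\to0$ in probability as $t\downarrow0$, we have $d(0+)=1$. The jump measure of $Z$ dominates $\sigma$, so $q_r\ge1-e^{-r}$, and hence $d(t+r)\le e^{-r}d(t)$. Thus $d$ decreases strictly from $1$ to $0$. The distance to equilibrium is monotone in time, so the mixing times converge as stated. ∎

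*Proof of Theorem 3.* Take $j=1$ in (14). On an eigenspace of $\Delta$ with eigenvalue $\lambda$, the component of $h$ is that of $\psi$ multiplied by $(\lambda-\kappa_1)/(1+\lambda)$. By Theorem 1(i), this factor is bounded away from zero outside the span of $\varphi_1,\varphi_2$. As $\|h\|\to0$, the functions $\sqrt2\cos\theta_v$ and $\sqrt2\sin\theta_v$ lie within $o(1)$ of this span. They are asymptotically orthonormal by (6). So there is an orthogonal matrix $O_n$ for which the stated difference tends to zero in $L^2(\mu)$.

Apply $P_1$ to this difference. By Lemma 16, the result tends to zero uniformly. Now $P_1\varphi_i=(e^{-\kappa_1}+o(1))\varphi_i$ for $i=1,2$. By Proposition 15, $P_1$ multiplies the two trigonometric functions by $e^{-\kappa_1}$, up to a uniform error $o(1)$. The theorem follows. ∎

**Remark 17.** The lazy discrete-time walk, with matrix $(I+P)/2$, has mixing time $(2d^{-1}(\varepsilon)+o(1))T$. Indeed, $0\le e^{-kx}-(1-x)^k\le(C/k)e^{-kx/2}$ for $x\in[0,1]$. Apply this with $x=\lambda_i/2$ in the spectral expansion (see [3, Chapter 3]). For $k\asymp T$, Lemma 16 then shows that the density after $k$ lazy steps differs from $p_{k/(2T)}$ by $O(1/k)$, uniformly.

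## 6. Conclusion and outlook

For $\frac12<\alpha<1$, we determined to first order the spectral gap, mixing time, conductance and minimum bisection of the giant component. All four are governed by the kernel $|\sin(\theta/2)|^{-2\alpha}$ on the circle.

Several questions remain. The innermost occupied bands contain only a bounded number of vertices, so we expect them to cause relative fluctuations of order $1/\log n$ in $\lambda_1$. What is the law of these fluctuations? At $\alpha=1$, the range of contributing bands collapses and the cliques $K(I)$ no longer grow. What is the mixing time in that case, when a giant component exists? It would also be interesting to extend Proposition 11 to positive temperature and to higher dimensions.

## Appendix: on the volume of the giant component

*Proof of Lemma 8.* Let $\Lambda$ be a deterministic polylogarithmic bound for the small components in Lemma 7, with $\Lambda\to\infty$. Let $G'$ be the subgraph induced by the vertices of weight at most $w':=m^{4/s}$. Write $\deg'$ and $\mathcal C'(v)$ for its degrees and components. For a block $A$, put
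$$U_A:=\sum_{v\in G'\text{ in }A}\deg'(v)\,\mathbf 1_{\{|\mathcal C'(v)|>\Lambda\}} .$$

*Equidistribution.* The total degree $\Sigma$ of the vertices outside $G'$ has mean $O(n(w')^{-s})=O(nm^{-4})$. Every vertex counted in $U_A$ belongs to $H$. A component of $G'$ that lies in $H$ and has at most $\Lambda$ vertices must have an edge leaving $G'$, so there are at most $\Sigma$ such components. Hence a.a.s., for every block,
$$0\le\operatorname{vol}(H\cap A)-U_A\le(\Lambda^2+2)\Sigma\le Lnm^{-4}.$$

Each term of $U_A$ depends only on the points within angle $r:=C\Lambda(w')^2/n=n^{-1+o(1)}$ of $v$. Cut $A$ into arcs of length of order $r$. The contribution of each arc is at most the square of a Poisson variable of mean $n^{o(1)}$. It is independent of the contributions of all but $O(1)$ other arcs. So $\operatorname{Var}U_A\le n^{1+o(1)}$, and a.a.s. $|U_A-\mathbb EU_A|\le n^{3/4}$ for all blocks.

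By rotation invariance, $\mathbb EU_A$ does not depend on $A$. Since $\operatorname{vol}(H)\ge n/L$, each block has a fraction $1/m+O(m^{-3})$ of the volume.

*The limit.* Add a vertex $o$ of weight $w$ at angle $0$. By the Mecke formula,
$$\frac1n\sum_A\mathbb EU_A=(1+o(1))\int_1^{w'}\mathbb E\big[\deg'(o);\,|\mathcal C'(o)|>\Lambda\big]\,\gamma w^{-\gamma-1}\,dw .$$
The degree of $o$ is Poisson with mean at most $Cw$. By dominated convergence, it suffices to treat a fixed $w$.

Multiply the angles by $N$. On bounded windows, $G'$ converges to the graph $G_\infty$ on a Poisson process of intensity $\frac\nu{2\pi}\gamma w^{-\gamma-1}dx\,dw$ on $\mathbb R\times[1,\infty)$, in which $u\sim v$ when $|x_u-x_v|\le2w_uw_v$. A vertex of weight $w$ has in expectation $O(wz^{-s})$ neighbors of weight above $z$, uniformly in $n$. So a ball of fixed graph radius around $o$ lies in a bounded window with probability close to one. For fixed $K$, it follows that $\mathbb E[\deg'(o);|\mathcal C'(o)|>K]$ converges to its analogue in $G_\infty$.

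It remains to show that
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(K<|\mathcal C'(o)|\le\Lambda)=0 .$$
Fix a large $k_*$. For each $k_*\le k\le\lfloor\log_2w'\rfloor-1$ and on each side of $o$, look for a vertex of $V_k$ within angle $4^k/(8N)$ of $o$. All of these exist, except with probability at most $2\sum_{k\ge k_*}\exp(-c2^{(2-\gamma)k})$. By (3), the vertices on each side form a path. A.a.s., its last vertex lies in a clique of $G'$ with more than $\Lambda$ vertices.

If $|\mathcal C'(o)|\le\Lambda$, then $\mathcal C'(o)$ avoids both paths. Lemma 6 confines it to the arc between their first vertices. The number of points within angle $4^{k_*}/(8N)$ of $o$ has mean $O(4^{k_*})$. Letting $K\to\infty$ and then $k_*\to\infty$ proves the claim. Therefore $\operatorname{vol}(H)/n\to\zeta$, where
$$\zeta:=\int_1^\infty\mathbb E\big[\deg_{G_\infty}(o);\ o\text{ lies in an infinite component of }G_\infty\big]\,\gamma w^{-\gamma-1}\,dw. \tag{18}$$
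This constant is positive, because $o$ is adjacent to the two paths whenever $w\ge2^{k_*}$.

Replacing degrees by $1$ in the definition of $U_A$ proves the assertions about the number of vertices. ∎
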